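# Coupled disordered channels on the Bethe lattice: exact phase diagram at large connectivity and localization by many slow channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any fixed number of coupled Bethe lattices with different hoppings and different diagonal disorder. We prove that at large branching number $K$ the Anderson transition occurs at $4tK\ln K\cdot\Lambda=1$. Here $t$ is the hopping scale, and $\Lambda$ is the top eigenvalue of an explicit kernel built from the eigenstates of a single rung. For the bilayer studied numerically by Xie and Müller, this gives the phase boundary at weak coupling, an exact solution at any coupling without next-nearest-neighbor hopping, and the value of that hopping above which a very dirty layer helps transport. We also answer their question about many slow channels. At every $K\ge2$, sufficiently many strongly disordered layers localize a metallic layer, however weak its own disorder and however weak the coupling.

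## I. Introduction

A particle that can propagate in several coupled channels, such as a polariton or an electron in a multilayer, may be mobile in one channel and localized in the others. In one dimension the dirtier of two resonant channels sets the localization length [1]. In high dimensions the coupling has two competing effects: it opens new paths, and it adds disorder to the good channel.

Xie and Müller [2] examined this competition by population dynamics on two Bethe lattices with $K=2$ and disorder strengths $W_1,W_2$. They found that the coupling usually favors delocalization. The exception, their region $C$, arises when a nearly critical layer is coupled to a much dirtier one and the relative next-nearest-neighbor interlayer hopping $\gamma$ is small. They gave a heuristic argument for a correction of order $1/W_2$ and estimated by interpolation the value $\gamma_c$ at which it changes sign. They closed by asking whether the fastest channel still prevails against a large number of slow ones. A two-channel model in three dimensions was later studied in Ref. [3].

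For a single layer with on-site density $p$, Abou-Chacra, Anderson, and Thouless [4] predicted the threshold $4p(E)\,tK\ln K\simeq1$. Bapst [5] confirmed it for Lipschitz densities, using the resonant delocalization criterion of Aizenman and Warzel [6]. Aggarwal and Lopatto [7] proved sharp mobility edges for a class of unbounded potentials, and Liu and Lopatto [8] transferred the Gaussian case to random regular graphs. These large-$K$ theorems exclude the box distribution.

For several layers, Klein and Sadel [9] proved absolutely continuous spectrum at weak disorder. Shamis [10] extended resonant delocalization to Gaussian matrix potentials. Her proof needs off-diagonal randomness, and she left diagonal disorder open. To our knowledge, the strong-disorder transition of coupled layers with diagonal disorder has not been located analytically.

We locate it here for $K\to\infty$ (Theorem 1). With $W_c=4tK\ln K$ and interlayer coupling $t_\perp$, the main consequences are as follows.

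1. If $t_\perp$ is of order $t$, the fastest of any fixed number of channels survives. The bilayer phase boundary is $(W_1-W_c)(W_2-W_c)=(\gamma t_\perp/t)^2W_c^2$.
2. If $t_\perp/W_1$ is kept finite, region $C$ appears. We obtain the coefficient of $1/W_2$ and find $\gamma_c=2t/W_1$. For $\gamma=0$ the whole boundary follows from one elementary equation.
3. Many slow channels destroy the fast one at an explicit threshold.

We also prove that this destruction occurs at every $K\geq 2$, including the connectivity and hoppings of Ref. [2] (Theorem 2).

Section II defines the model and the two phases. Section III proves Theorem 1. Section IV derives the phase diagram and proves Theorem 2. Section V discusses the scope of the results.

## II. Multilayer Anderson model

### A. Model

Each site $i$ of a Bethe lattice of degree $K+1$ carries a rung of $m$ orbitals, one per layer. The Hamiltonian is

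$$
(H\Psi)_i=(V_i+A)\Psi_i-t\sum_{j\sim i}T\,\Psi_j ,\qquad \Psi_i\in\mathbb C^m . \tag{1}
$$

The matrices $A$ and $T$ are real and symmetric, and $V_i=\mathrm{diag}(V_{i1},\dots,V_{im})$. The $V_{i\nu}$ are independent. Their densities $p_\nu$ are bounded, compactly supported, and continuous except at finitely many points.

The model of Ref. [2] has $m=2$, densities uniform on $[-W_\nu/2,W_\nu/2]$, and

$$
A=-t_\perp\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&\tau\\ \tau&1\end{pmatrix},\qquad \tau=\frac{\gamma t_\perp}{t}\ge0 . \tag{2}
$$

### B. Recursion relation for the local Green's functions

Choose a root. Let $G(i,j)$ be the $m\times m$ blocks of $(H-E-\mathrm i\eta)^{-1}$, with $H$ restricted to the subtree descending from $i$, and put $G_i=G(i,i)$. The Schur complement formula gives

$$
G_i=\Big(V_i+A-E-\mathrm i\eta-t^2\sum_{j\text{ child of }i}TG_jT\Big)^{-1}. \tag{3}
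$$

Along a descending path $i_n,i_{n-1},\dots,i_0$,

$$
G(i_n,i_0)=G_{i_n}(tT)\,G_{i_{n-1}}\cdots(tT)\,G_{i_0}. \tag{4}
$$

As in Refs. [2,4], the phases are distinguished by the imaginary part of $G_i$ as $\eta\to0$.

- $E$ is *localized* if $\sup_{\eta>0}\eta^{-1}\,\mathrm{tr\,Im}\,G_i<\infty$ almost surely, for every $i$.
- $E$ is *delocalized* if $\liminf_{\eta\to0}\mathbb P(\|\mathrm{Im}\,G_i\|>c)>c$ for some $c>0$, where $i$ is not the root.

By the Simon–Wolff criterion [11], the spectrum in an interval of localized energies is almost surely pure point. An interval of delocalized energies almost surely belongs to the absolutely continuous spectrum. Indeed, each subinterval meets that spectrum with positive probability, and Kolmogorov's zero–one law applies because finite-rank perturbations do not change it.

To prove localization we use fractional moments [12]. It suffices that, for some $s\in(0,1)$ and at $\eta=0$,

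$$
\sum_j\mathbb E\|G(i,j)\|^s\le C \tag{5}
$$

on trees of finite depth, uniformly in the depth. To see this, note that the spectral theorem bounds $\eta^{-1}\mathrm{tr\,Im}\,G_i$ by the value of $\sum_j\|G(i,j)\|_{\rm HS}^2$ at $\eta=0$, where HS denotes the Hilbert–Schmidt norm. By (5), its moment of order $s/2$ is bounded. Now send the depth to infinity using Fatou's lemma, and then $\eta\to0$ using monotone convergence.

## III. Anderson transition at large connectivity

### A. Resonant states of a rung

Fix $E$ such that $p_\nu$ is continuous at $E-A_{\nu\nu}$ for every $\nu$, and set $B_0=A-E$. For a real symmetric matrix $B$, let $(x_a,u_a)$ be the eigenvalues and unit eigenvectors of $V+B$. We need the density of zero modes, resolved by their direction in layer space. Formally, $\int F\,d\mu_B=\mathbb E\sum_a\delta(x_a)F(u_a)$ for even functions $F$.

For a precise definition, write $V=\sigma+y\mathbb 1$ with $\sigma=\mathrm{diag}(0,\sigma_2,\dots,\sigma_m)$. Let $(\lambda_a,u_a)$ be the eigenpairs of $\sigma+B$, and let $p=\prod_\nu p_\nu$. The $\lambda_a$ are simple for almost every $\sigma$, since their discriminant is a nonzero polynomial. Define

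$$
\int F\,d\mu_B=\int d\sigma\sum_a p(\sigma-\lambda_a\mathbb 1)\,F(u_a). \tag{6}
$$

Because $x_a=\lambda_a+y$, we have the exact identity

$$
\mathbb E\sum_aF(x_a,u_a)=\int dx\int F(x,u)\,\mu_{B-x}(du). \tag{7}
$$

We also use a reduced measure $\mu_B^c$. It is obtained from (6) by discarding those $\sigma$ for which two eigenvalues are closer than $c$, and replacing $p$ by $\inf_{|x|\le c}p(\,\cdot+x\mathbb 1)$. Write $\mu=\mu_{B_0}$.

**Lemma 1.** (a) The mass of $\mu_B$ is bounded uniformly in $B$. Consequently, for all $B$ and $0<s<1$,

$$
\mathbb P\big(\|(V+B)^{-1}\|>y\big)\le \frac Cy,\qquad \mathbb E\|(V+B)^{-1}\|^s\le\frac{C}{1-s}. \tag{8}
$$

(b) As $B\to B_0$ and $c\to0$, both $\mu_B$ and $\mu_B^c$ converge weakly to $\mu$.

*Proof.* Since $\sigma_\nu=V_\nu-V_1$, only a fixed bounded set of $\sigma$ contributes to (6). This bounds the mass, and (8) follows from (7).

The discontinuities of $p$ lie on finitely many hyperplanes $V_\nu=b$. On each of them, $\det(V+B_0)$ is a polynomial in the remaining variables with leading coefficient $b+A_{\nu\nu}-E\ne0$. Its zero set therefore projects onto a null set of $\sigma$. For almost every $\sigma$, the eigenvalues of $\sigma+B_0$ are thus simple and $p$ is continuous at all points $\sigma-\lambda_a\mathbb 1$. Dominated convergence gives (b). ∎

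Let $\Lambda$ be the norm on $L^2(\mu)$ of the operator

$$
(\mathcal Lf)(w)=\int|w\cdot Tu|\,f(u)\,\mu(du). \tag{9}
$$

The kernel is bounded, symmetric, and nonnegative. Hence, if $\Lambda>0$, it is the top eigenvalue and has a nonnegative eigenfunction.

**Theorem 1.** Fix $W_c>0$ with $W_c\Lambda\neq1$, and let $t=W_c/(4K\ln K)$. There are $\delta>0$ and $K_0$ such that the following holds whenever $K\ge K_0$ and $\|A'-A\|+|E'-E|\le\delta$. In the model with rung matrix $A'$, the energy $E'$ is localized if $W_c\Lambda<1$ and delocalized if $W_c\Lambda>1$.

For one layer with box disorder, $\Lambda=1/W$ at the band center. Thus $W_c$ is asymptotically the critical disorder of an uncoupled layer.

In the proof we rescale $t$ and $T$ so that $\|T\|\le1$, which leaves $W_c\Lambda$ unchanged. We put $L=\ln(1/t)$, so that $4KtL\to W_c$ and $Kt\to0$. We choose a small $\varepsilon\le1/2$, then $\delta\le1$, and finally $K$ large. Constants $C$ may depend on $\varepsilon$ and $\delta$, but not on $K$.

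### B. The localized side

As in the scalar case [4,5], a level at distance $x$ from the energy transmits an amplitude $t/x$, and the range $t^2\lesssim|x|\lesssim1$ produces a factor $4tL$. We must also track the direction of the amplitude and control closer resonances.

*An adapted norm.* Let $\psi_0(w)=|w|$ and

$$
\psi=\sum_{n\ge0}(\Lambda+\varepsilon)^{-n}\mathcal L^n\psi_0 .
$$

For $n\ge1$, the function $\mathcal L^n\psi_0$ is a seminorm bounded by $C\Lambda^{n-1}|w|$. Hence $\psi$ is a norm on $\mathbb R^m$, and $\mathcal L\psi\le(\Lambda+\varepsilon)\psi$. Weak convergence is uniform on compact families of continuous functions. By Lemma 1 we can therefore choose $\delta$ such that

$$
\int\psi(u)\,|u\cdot Tw|\,\mu_B(du)\le(\Lambda+2\varepsilon)\psi(w)\qquad\text{for all } w \text{ and } \|B-B_0\|\le4\delta. \tag{10}
$$

Work at $\eta=0$ on a finite tree. Number the sites of a path $0,1,2,\dots$ upward. For a basis vector $e$, set $w_0=G_0e$ and $w_{k+1}=tG_{k+1}Tw_k$. By (4), $w_n=G(n,0)e$. Let $\mathbb E_k$ denote expectation conditional on the disorder in the subtree of site $k$. Equation (3) reads

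$$
G_{k+1}=(D-t^2TG_kT)^{-1},\qquad D=V_{k+1}+A'-E'-\Sigma ,
$$

where $\Sigma$ comes from at most $K$ side branches. It is independent of $V_{k+1}$ and of the subtree of $k$.

Take $s=1-\varepsilon/L$, so that $t^s=e^\varepsilon t$. By (8) and a union bound,

$$
\mathbb P(\|\Sigma\|>\delta)\le CK^2t^2\to0,\qquad \mathbb E\|\Sigma\|^s\le CKt^2L\to0,
$$

$$
\mathbb E_k\big[\psi(w_{k+1})^s\,\big|\,\Sigma\big]\le CtL\,\psi(w_k)^s. \tag{11}
$$

Let $\mathcal N_k$ be the event $\|G_k\|\le\delta/t^2$.

*Ordinary steps.* Suppose that $\mathcal N_k$ holds and $\|\Sigma\|\le\delta$. Then $G_{k+1}=(V_{k+1}+B)^{-1}$ with $\|B-B_0\|\le3\delta$, and

$$
\psi(w_{k+1})\le t\sum_a\frac{\psi(u_a)\,|u_a\cdot Tw_k|}{|x_a|}.
$$

On $\mathcal N_{k+1}$, all $|x_a|\ge t^2/\delta$. We average over $V_{k+1}$ with (7), using (10) for $|x|\le\delta$. The terms with $|x_a|>\delta$ contribute at most $Ct\psi(w_k)$. For $w_k\ne0$, the ratio $X=\psi(w_{k+1})/\psi(w_k)$ therefore satisfies

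$$
\mathbb E_{V_{k+1}}[X;\mathcal N_{k+1}]\le 4tL(\Lambda+2\varepsilon)+Ct .
$$

Distinguishing $X\ge t^2$ from $X<t^2$ gives $X^s\le e^{2\varepsilon}(X+t^2)$. By (11), the event $\|\Sigma\|>\delta$ adds only $o(tL)$ to the mean of $X^s$. Thus, on $\mathcal N_k$,

$$
\mathbb E_k[\psi(w_{k+1})^s;\mathcal N_{k+1}]\le\vartheta_0\,\psi(w_k)^s,\qquad \vartheta_0=4tLe^{2\varepsilon}(\Lambda+3\varepsilon). \tag{12}
$$

*Very close resonances.* A large $G_k$ drops out of the next step, because

$$
w_{k+1}=G_{k+1}\,t^2TG_kT\,w_{k-1}=(G_{k+1}D-1)\,w_{k-1}. \tag{13}
$$

Since $\|D\|\le C+\|\Sigma\|$, (8) gives $\mathbb E_k\psi(w_{k+1})^s\le CL\,\psi(w_{k-1})^s$. Also, conditionally on the subtree of $k-1$, the event $\mathcal N_k$ fails with probability at most $Ct^2$.

*Iteration.* Put $a_k=\mathbb E[\psi(w_k)^s;\mathcal N_k]$ and $b_k=\mathbb E\,\psi(w_k)^s$. Splitting according to $\mathcal N_k$, we obtain for $k\ge1$

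$$
a_{k+1}\le\vartheta_0a_k+Ct^2L\,b_{k-1},\qquad b_{k+1}\le CtL\,a_k+Ct^2L\,b_{k-1}. \tag{14}
$$

Let $\vartheta=4tLe^{2\varepsilon}(\Lambda+4\varepsilon)$. The number $C_1=2CtL/\vartheta$ is independent of $K$, while $t^2L/\vartheta^2=O(1/L)$. For large $K$, induction in (14) gives $a_k\le C_2\vartheta^k$ and $b_k\le C_1C_2\vartheta^k$. The constant $C_2$ is fixed by $k=0,1$ and does not depend on the depth of the tree.

If $W_c\Lambda<1$, then $K\vartheta<1$ for small $\varepsilon$ and large $K$. This proves (5).

### C. The delocalized side

As in Ref. [6], we suppose that $\mathrm{Im}\,G_i\to0$ and seek a contradiction at the scale of a quantile. Our argument needs only one step of the recursion. It uses a sinusoidal test function of the kind familiar from traveling fronts with a cutoff [13]; the traveling-wave picture of this transition is discussed in Ref. [14].

*Choice of constants.* Assume $W_c\Lambda>1$, and let $f\ge0$ be a top eigenfunction of $\mathcal L$. Define the seminorm

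$$
\phi(v)=\int|v\cdot u|\,f(u)\,\mu(du),
$$

with $f$ normalized so that $\phi(v)\le|v|$. Since $\phi(Tu)=\Lambda f(u)$,

$$
\int|v\cdot u|\,\phi(Tu)\,\mu(du)=\Lambda\phi(v).
$$

The seminorm $\int_{f>0}|v\cdot u|\,\mu(du)$ has the same null space as $\phi$, so it is bounded by a multiple of $\phi$.

For $c_1,c_2\in(0,1)$ introduce

$$
\mathcal C=\{v:\phi(v)\ge c_1|v|\},\qquad F_v(u)=\big(|v\cdot u|-c_2|v|\big)_+\big(\phi(Tu)-2c_1\big)_+ .
$$

For $v\in\mathcal C$, the preceding facts give

$$
\int F_v\,d\mu\ge\big(\Lambda-C_0c_1-C_0c_2/c_1\big)\phi(v),
$$

with $C_0$ independent of $c_1$ and $c_2$. Choose $c_1$ small, and in particular so small that $\mathcal C$ contains a nonzero vector in the range of $T$. Then choose $c_2$ small. By Lemma 1(b), there are $c_3\in(0,1)$ and $\delta\le\varepsilon c_1c_2c_3/3$ such that

$$
\int F_v\,d\mu_B^{c_3}\ge(\Lambda-\varepsilon)\phi(v)\qquad\text{for } v\in\mathcal C,\ \|B-B_0\|\le3\delta. \tag{15}
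$$

*An order parameter.* Let $\eta>0$ and $Y_i=\mathrm{Im}\,G_i$, which is a real positive definite matrix. For a site $i$ with children $j=1,\dots,K$, write (3) as $G_i=(V_i+B-\mathrm i\Gamma)^{-1}$, where

$$
B=A'-E'-t^2\sum_jT(\mathrm{Re}\,G_j)T,\qquad \Gamma=\eta+t^2\sum_jTY_jT .
$$

Taking the real part of $Y_i=G_i\Gamma G_i^*$ gives

$$
Y_i\ge(\mathrm{Re}\,G_i)\,\Gamma\,(\mathrm{Re}\,G_i). \tag{16}
$$

Define $\xi_i=0$ if $\|G_i\|>\delta/t^2$, and otherwise

$$
\xi_i=\max\{\phi(v):v\in\mathcal C,\ vv^{\mathsf T}\le TY_iT\}.
$$

Then $\xi_i>0$ exactly when $\|G_i\|\le\delta/t^2$. Away from the root, all $\xi_i$ have the same law.

**Lemma 2.** Let $\Lambda'=(1-\varepsilon)(\Lambda-\varepsilon)$. For large $K$ there is $\ell=L-C$ with the following property. Suppose that a child $j$ of $i$ has $\xi_j>0$, that $t^2\sum_{k\ne j}\|G_k\|\le\delta$ for the other children, and that $\|\Gamma\|\le t^4$. Then for every nondecreasing $\Theta\ge0$,

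$$
\mathbb E_{V_i}\Theta(\xi_i)\ge2t\Lambda'\int_{-\ell}^{\ell}e^{-\zeta}\,\Theta(e^\zeta\xi_j)\,d\zeta. \tag{17}
$$

*Proof.* The hypotheses imply $\|B-B_0\|\le3\delta$. Let $v$ attain $\xi_j$, and put $v'=tT(\mathrm{Re}\,G_i)v$. By (16), $v'v'^{\mathsf T}\le TY_iT$.

Suppose that all level spacings of $V_i+B$ are at least $c_3$, and that it has an eigenpair $(x,u)$ with $2t^2/\delta\le|x|\le\delta$ and $F_v(u)>0$. There is at most one such pair, and the other eigenvalues have modulus at least $c_3/2$. The resolvent expansion gives $\|G_i-(V_i+B)^{-1}\|\le2t^4/x^2\le1$. Hence $\|G_i\|\le\delta/t^2$ and

$$
v'=\frac tx\big[(u\cdot v)Tu+h\big],\qquad |h|\le\frac{3\delta}{c_3}|v|\le\varepsilon c_1|u\cdot v| .
$$

In units of $t|u\cdot v|/|x|$, we have $\phi(v')\ge\phi(Tu)-\varepsilon c_1\ge3c_1/2$ and $|v'|\le3/2$. So $v'\in\mathcal C$, and

$$
\xi_i\ge\frac{t\beta}{|x|}\,\xi_j,\qquad \beta=(1-\varepsilon)\frac{\phi(Tu)\,|u\cdot v|}{\phi(v)}\in[c_1c_2,\,1/c_1].
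$$

By (6) and (7), the intensity of such pairs $(x,u)$ is at least $dx\,\mu_B^{c_3}(du)$. At fixed $u$, substitute $|x|=t\beta e^{-\zeta}$. For each sign of $x$, the range of $\zeta$ contains $[-\ell,\ell]$, and $|dx|=t\beta e^{-\zeta}d\zeta$. Finally, (15) gives $\int_{F_v>0}\beta\,d\mu_B^{c_3}\ge\Lambda'$. ∎

*The test function.* Let $\theta_0(y)=e^y\sin(\varepsilon y/\ell)$ on $[0,\pi\ell/\varepsilon]$, and $\theta_0=0$ elsewhere. The sine is nonpositive on the intervals of length $\ell$ adjacent to this support. Direct integration therefore gives

$$
\int_{-\ell}^\ell e^{-\zeta}\theta_0(y+\zeta)\,d\zeta\ge2\ell\,\frac{\sin\varepsilon}{\varepsilon}\,\theta_0(y)\ge2\ell(1-\varepsilon)\theta_0(y). \tag{18}
$$

The same inequality holds for $\theta(y)=\sup_{y'\le y}\theta_0(y')$, which is a supremum of translates of $\theta_0$. The function $\theta$ is bounded and nondecreasing, and it is positive exactly for $y>0$.

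*The contradiction.* Fix $\varepsilon$ small and $K$ large, so that

$$
\varrho=4Kt\ell\Lambda'(1-\varepsilon)(1-2\varepsilon)>1 .
$$

Suppose that $Y_i\to0$ in probability along a sequence $\eta\to0$. Below, $o(1)$ refers to this sequence at fixed $K$.

Then $\Gamma\to0$ in probability, and (8) gives $\mathbb P(\|G_i\|>y)\le C/y+o(1)$. In particular $\mathbb P(\xi>0)\ge1/2$, and for small $\eta$

$$
\mathbb P\Big(t^2\sum_{k\ne j}\|G_k\|>\delta\Big)\le CK^2t^2+o(1)\le\varepsilon .
$$

Choose $R=R(\eta)>0$ with $\mathbb P(\xi>R)\le\varepsilon/K\le\mathbb P(\xi\ge R)$, and take $\Theta(\xi)=\theta(\ln(\xi/R))$. The $K$ events

$$
\Big\{\xi_j>R,\quad \xi_k\le R\ \text{ for all }k\ne j,\quad t^2\sum_{k\ne j}\|G_k\|\le\delta\Big\}
$$

are disjoint. In each, the conditions on the other children are independent of child $j$ and have probability at least $1-2\varepsilon$. Since $\Theta$ is bounded, also imposing $\|\Gamma\|\le t^4$ costs $o(1)$. Equations (17) and (18) now yield

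$$
\mathbb E\,\Theta(\xi)\ge\varrho\,\mathbb E\,\Theta(\xi)-o(1).
$$

Hence $\mathbb E\,\Theta(\xi)\to0$, and so $\mathbb P(\xi\ge eR)\to0$.

On the other hand, apply (17) to a single child, with $\Theta$ the indicator function of $[eR,\infty)$. This gives

$$
\mathbb P(\xi\ge eR)\ge2t\Lambda'(e^{-1}-e^{-\ell})(1-\varepsilon)\frac{\varepsilon}{K}-o(1),
$$

which stays positive. No such sequence $\eta\to0$ exists, so $E'$ is delocalized. This completes the proof of Theorem 1. ∎

## IV. Phase diagram

The limiting phase boundary is $W_c\Lambda=1$. Two general facts help to evaluate it.

First, let $N=\int uu^{\mathsf T}\mu(du)$ be the density-of-states matrix of one rung. Then

$$
\|N^{1/2}TN^{1/2}\|\le\Lambda\le\|N^{1/2}TN^{1/2}\|_{\rm HS}. \tag{19}
$$

The left side is the norm of the operator with the signed kernel $w\cdot Tu$, and taking the modulus of a kernel cannot decrease the norm. The right side is the Hilbert–Schmidt norm of $\mathcal L$.

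Second, $\partial x_a/\partial V_\nu=u_{a\nu}^2$, so the surface $\det(V+B_0)=0$ has normal $(u_1^2,\dots,u_m^2)$. Parametrizing it by all potentials except $V_\nu$, instead of by $\sigma$, turns (6) into

$$
u_\nu^2\,d\mu=p(V)\prod_{\nu'\ne\nu}dV_{\nu'}. \tag{20}
$$

In particular, $N_{\nu\nu}\le\sup p_\nu$.

### A. Weak interlayer coupling

Suppose that the rung couplings are of order $t$, as in Ref. [2]. Theorem 1 then applies with $A=0$. The measure $\mu$ has mass $p_\nu(E)$ at the $\nu$th basis vector, so $\Lambda$ is the top eigenvalue of the $m\times m$ matrix

$$
|T_{\nu\nu'}|\sqrt{p_\nu(E)\,p_{\nu'}(E)}. \tag{21}
$$

This is at least the largest diagonal entry. A layer that is metallic by any fixed margin therefore stays metallic at large $K$ when it is coupled to any fixed number of other layers.

For the bilayer (2) at $E=0$, the localized region is

$$
W_1,W_2>W_c,\qquad (W_1-W_c)(W_2-W_c)>\tau^2W_c^2. \tag{22}
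$$

Identical layers localize at $W=(1+\tau)W_c$. For $\tau=1$ the critical disorder doubles. For comparison, Ref. [2] reports a ratio $37.5/17.3\approx2.2$ at $K=2$.

### B. Two layers at arbitrary coupling

Now keep $t_\perp>0$ and $\tau$ fixed as $K\to\infty$, and take $E=0$. Define

$$
r=\frac{W_2}{W_1}\ge1,\qquad \chi=\frac{4t_\perp^2}{W_1W_2},\qquad \alpha=\ln\frac{W_1}{2t_\perp}.
$$

A zero mode $u\propto(1,z)$ requires $V_1=t_\perp z$ and $V_2=t_\perp/z$. If $\chi\ge1$, then $\mu=0$ and $\Lambda=0$. If $\chi<1$, (20) shows that $\Lambda$ is the top eigenvalue of the kernel

$$
|1+zz'+\tau(z+z')|\quad\text{with measure}\quad\frac{t_\perp}{W_1W_2}\frac{dz}{z^2}\quad\text{on}\quad\frac{2t_\perp}{W_2}\le|z|\le\frac{W_1}{2t_\perp}. \tag{23}
$$

Integrating $1$, $z$, and $z^2$ against this measure gives $N=(1-\chi)\,\mathrm{diag}(1/W_1,1/W_2)$. The coupling favors delocalization if $W_1\Lambda>1$ and localization if $W_1\Lambda<1$.

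#### 1. Strongly disordered second layer

As $W_2\to\infty$, the two bounds in (19) agree to first order in $1/W_2$. They give

$$
W_1\Lambda=1+\frac{4t_\perp^2}{W_1W_2}\Big(\frac{\gamma^2}{\gamma_c^2}-1\Big)+O(W_2^{-2}),\qquad \gamma_c=\frac{2t}{W_1}. \tag{24}
$$

This establishes, at large connectivity, the $1/W_2$ law proposed in Ref. [2] and determines its coefficient. The dependence on $\gamma$ is quadratic, whereas the heuristic estimate in Ref. [2] is linear. For a critical first layer, $\gamma_c=1/(2K\ln K)$, independently of $t_\perp$.

For $\tau\le1$, the lower bound in (19) also gives $W_1\Lambda\ge(1-\chi)(1+\chi\gamma^2/\gamma_c^2)$ at every $W_2$. In that case region $C$ is absent wherever $(1-\chi)\gamma^2>\gamma_c^2$.

#### 2. Exact solution for $\gamma=0$

The top eigenfunction of (23) is even. On even functions the kernel becomes $\max(1,zz')$, with $z,z'>0$ and the measure doubled. If $W_1\le2t_\perp$, this kernel is constant, and

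$$
\Lambda=\frac{1-\chi}{W_1}. \tag{25}
$$

If $W_1>2t_\perp$, put $z=e^y$ and write the eigenfunction as $e^{y/2}\varphi(y)$. Then

$$
\varphi(y)=\lambda\int_{-\alpha-\ln r}^{\alpha}e^{|y+y'|/2}\varphi(y')\,dy',\qquad \lambda=\frac{2t_\perp}{W_1W_2\Lambda}. \tag{26}
$$

For $y\le-\alpha$ this forces $\varphi\propto e^{-y/2}$. On $[-\alpha,\alpha]$, differentiation gives

$$
\varphi''(y)-\tfrac14\varphi(y)=\lambda\varphi(-y),
$$

$$
\varphi'(-\alpha)+\tfrac12\varphi(-\alpha)=0,\qquad \varphi'(\alpha)-\tfrac12\varphi(\alpha)=-\lambda(r-1)\varphi(-\alpha).
$$

Conversely, these conditions imply (26). The difference of its two sides solves the same boundary problem with $\lambda=0$, which has only the zero solution.

The even and odd solutions of the differential equation are $\cosh q_+y$ and $\sinh q_-y$, where $q_\pm=\sqrt{1/4\pm\lambda}$. Define

$$
X_+=q_+\tanh q_+\alpha-\tfrac12,\qquad X_-=q_-\coth q_-\alpha-\tfrac12 .
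$$

The boundary conditions have a nonzero solution when

$$
2X_+X_-=\lambda(r-1)(X_+-X_-). \tag{27}
$$

The smallest positive root $\lambda$ of (27), with poles cleared, determines $\Lambda$. Equations (25) and (27) give the entire phase boundary.

For identical layers, $W_1=W_2=W$, the positive eigenfunction $\varphi$ is even, so $X_+=0$. Expanding at small $t_\perp/W$ gives

$$
W\Lambda=1+\frac{4t_\perp}{W}\Big(\ln\frac{W}{2t_\perp}-1\Big)+O(\alpha^2e^{-2\alpha}). \tag{28}
$$

Two insulators close enough to criticality therefore become metallic when coupled. This is region $A$ of Ref. [2].

#### 3. Onset of region $C$

Let $\gamma=0$, $\alpha>0$, and $r>1$. Write $\max(1,zz')=1+\mathcal R(z,z')$, where $0\le \mathcal R=(zz'-1)_+\le zz'$. Let $f_0=N_{11}^{-1/2}$ be the normalized constant function and $n_0=2t_\perp/(W_1W_2)$. Integration gives

$$
\langle f_0,\mathcal Rf_0\rangle=\frac{n_0^2I}{N_{11}},\qquad I=\int_0^{2\alpha}(2\alpha-y)(1-e^{-y})\,dy=2\alpha^2-2\alpha+1-e^{-2\alpha}.
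$$

The bound $\mathcal R\le zz'$ gives $\|\mathcal R\|\le N_{22}$ and $\|\mathcal Rf_0\|^2\le n_0^2(2\alpha+\ln r)^2/r$. Decomposing along $f_0$ and its orthogonal complement, we find

$$
0\le\Lambda-N_{11}-\langle f_0,\mathcal Rf_0\rangle\le\frac{\|\mathcal Rf_0\|^2}{N_{11}-N_{22}} .
$$

Therefore

$$
W_1\Lambda=1-\chi+\frac{\chi\,(I+J)}{r(1-\chi)},\qquad 0\le J\le\frac{(2\alpha+\ln r)^2}{r-1}.
$$

For $t_\perp\ll W_1$, the second layer thus changes from helping to hindering transport at

$$
\frac{W_2}{W_1}=2\ln^2\frac{W_1}{2t_\perp}-2\ln\frac{W_1}{2t_\perp}+O(1). \tag{29}
$$

Region $C$ lies beyond this ratio. Since $W_1\Lambda\ge1-\chi$, its relative width in $W_1$ is at most $\chi$.

### C. Many slow channels

Couple a fast layer $\nu=1$, with box disorder $W_1>0$, to $M$ slow layers with box disorder $W_2$. All layers have the same hopping, $T=\mathbb 1$. The only nonzero rung couplings are $A_{1\nu}=A_{\nu1}=-t_\perp$ for $\nu\ge2$. We let $M,W_2\to\infty$ at fixed $t_\perp$ and fixed

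$$
\kappa=\frac{\pi Mt_\perp^2}{W_2}.
$$

On an isolated rung, the slow orbitals shift the fast level by $-S_M$, where $S_M=\sum_{\nu\ge2}t_\perp^2/(V_\nu-E)$. Each term has characteristic function $1-(\pi t_\perp^2|q|+o(1))/W_2$ at argument $q$. Hence $S_M$ converges to a Cauchy variable of half-width $\kappa$, uniformly for bounded $E$.

Cauchy disorder generated by side channels is known in one dimension [15], and localization by proximity has been discussed for many-body systems [16]. Here the slow layers also hop, and the amplitude they carry must be controlled.

**Theorem 2.** Fix $K\ge2$ and $t,t_\perp,W_1,E_0>0$, and let $\kappa>2K^2t$. For all sufficiently large $M$, every energy $|E|\le E_0$ is localized.

For small $W_1$, the fast layer alone has absolutely continuous spectrum around $E=0$ [17]. With $K=2$ and $t=t_\perp=1$, as in Ref. [2], the theorem shows that $M=3W_2$ slow layers localize it once $W_2$ is large.

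*Proof.* We work at $\eta=0$ on finite trees. By Wegner's estimate [18], the mean eigenvalue density of $V+B$ is at most $n_1=\sum_\nu\sup p_\nu$ for every real symmetric $B$. Here $n_1=1/W_1+\kappa/(\pi t_\perp^2)$ is independent of $M$. Separating the eigenvalues of modulus below and above $1/y$ gives

$$
\mathbb P\big(\|(V+B)^{-1}\|_{\rm HS}>y\big)\le4n_1/y. \tag{30}
$$

Thus all $G_i$, and all self-energies $\Sigma=t^2\sum_jG_j$ summed over children, are bounded in probability in Hilbert–Schmidt norm.

Let $P$ project on the fast orbital $e_1$, and let $Q=1-P$. Condition on the subtrees below a site $i$, and define

$$
\tilde G=(V_i+A-E-P\Sigma P)^{-1}.
$$

Its law is invariant under permutations of the slow layers. Assume $\|\Sigma\|_{\rm HS}\le y$, and consider the matrix $\mathbb E[Q\tilde G^2Q;\ \|\tilde G\|_{\rm HS}\le y]$. It commutes with these permutations and has trace at most $y^2$. On the $M-1$ slow directions orthogonal to $\hat e=M^{-1/2}\sum_{\nu\ge2}e_\nu$, it is therefore a scalar of size at most $y^2/(M-1)$.

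For the remaining direction, applying $\tilde G$ to $\tilde G^{-1}e_1$ gives

$$
t_\perp\sqrt M\,\tilde G\hat e=(V_{i1}-E-\Sigma_{11})\tilde Ge_1-e_1 .
$$

So $|\tilde G\hat e|^2\le C(y)/M$ on the same event. For any matrix $Z$ determined by the subtrees below $i$, it follows that

$$
\mathbb E\big[\|\tilde GQZ\|_{\rm HS}^2;\ \|\tilde G\|_{\rm HS}\le y\big]\le\frac{C(y)}M\|Z\|_{\rm HS}^2 .
$$

Together with (30), this shows that $\tilde GQZ\to0$ in probability whenever $\|Z\|_{\rm HS}$ is bounded in probability.

Put $\Sigma'=Q\Sigma+P\Sigma Q$. The resolvent identity reads $G_i=(1+G_i\Sigma')\tilde G$. It gives

$$
G_iQZ\to0,\qquad G_i-\tilde G=(G_iQ\Sigma)\tilde G+G_iP(\tilde GQ\Sigma)^{\mathsf T}\to0 \tag{31}
$$

in probability.

Now take a block of $n\ge3$ consecutive sites on a path, numbered $1,\dots,n$ upward. Condition on the subtree of the path site below the block. Since (30) holds for every $B$, the estimates (31) at sites $2,\dots,n$ are uniform in this conditioning. They are also uniform in the depth of the tree and in $|E|\le E_0$. Insert $P+Q$ between consecutive factors and use (31) with $Z=G_{k-1}$ at site $k$. This gives

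$$
\|G_n\cdots G_1\|\le\|G_n\|\,\|G_1\|\prod_{k=2}^{n-1}|(\tilde G_k)_{11}|+\Delta ,
$$

where $0\le\Delta\le\prod_k\|G_k\|$ and $\Delta\to0$ in probability. Applying (30) from the top of the block downward bounds $\mathbb E\Delta^{3/4}$ uniformly in $M$. Hence $\mathbb E\Delta^{1/2}\to0$.

Next, $\tilde G_{11}=(V_{i1}-E-\Sigma_{11}-S_M)^{-1}$. The function $x\mapsto\mathbb E|V_{i1}-x|^{-1/2}$ is bounded and uniformly continuous. We may therefore replace $S_M$ by its Cauchy limit, uniformly in $\Sigma_{11}$. The resulting average is largest when the singularity sits at the center of the Cauchy distribution, so

$$
\mathbb E_{V_i}|\tilde G_{11}|^{1/2}\le\int\frac{\kappa\,|x|^{-1/2}\,dx}{\pi(x^2+\kappa^2)}+o(1)=\sqrt{2/\kappa}+o(1).
$$

Integrating the potentials in the order $n,n-1,\dots,1$ gives the conditional bound

$$
\mathbb E\|t^nG_n\cdots G_1\|^{1/2}\le C(2t/\kappa)^{n/2}+o(1),
$$

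with $C$ independent of $n$ and $M$. Since $2t/\kappa<K^{-2}$, we can choose $n$ and then $M$ so that the right side is below $K^{-n}/2$. Cut each path in (4) into such blocks, and bound the fewer than $n$ remaining factors by (30). This proves (5) with $s=1/2$. ∎

If $K\to\infty$ is taken first, Theorem 1 gives the exact threshold. At $E=0$, (20) yields $N_{11}=\mathbb P(|S_M|\le W_1/2)/W_1$. The rest of $N$ is negligible in (19):

- A zero mode obeys $t_\perp\sqrt M\,\hat e\cdot u=V_1u_1$, so $\hat e\cdot N\hat e=O(1/M)$.
- On the other $M-1$ slow directions, $N$ is a scalar by symmetry. Since $N_{\nu\nu}\le1/W_2$, these directions contribute $O(M/W_2^2)=O(1/M)$ to $\|N\|_{\rm HS}^2$.

Both bounds in (19) therefore have the same limit as $N_{11}$:

$$
\lim_{M\to\infty}\Lambda=\frac{2}{\pi W_1}\arctan\frac{W_1}{2\kappa}. \tag{32}
$$

In this limit, a metallic layer with $W_1<W_c$ survives for $\kappa<\kappa_c$ and is localized for $\kappa>\kappa_c$, where

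$$
\kappa_c=\frac{W_1}{2}\cot\frac{\pi W_1}{2W_c}. \tag{33}
$$

The threshold tends to the finite value $W_c/\pi$ as $W_1\to0$.

## V. Discussion and conclusion

At large connectivity, the transition of coupled channels is determined by the resonant states of a single rung and their mutual overlaps. For equal hoppings and $\gamma=0$, (19) gives $\Lambda\ge N_{11}$. Slow channels can therefore harm a fast one only by depleting its local density of states.

One slow layer removes a fraction $\chi=4t_\perp^2/(W_1W_2)$ of that density. This is small at weak coupling, which accounts for the narrowness of region $C$. The depletion accumulates over many layers, however. The survival of the fastest channel, conjectured in Ref. [2] as a guide to many-body transport, thus needs a smallness condition on $Mt_\perp^2/W_2$ even without interactions.

Our results have the following limits.

- Theorem 1 is asymptotic. It does not give the phase boundary at $K=2$, and it leaves a window of vanishing relative width undecided. Inside that window we do not prove a sharp mobility edge, as Ref. [7] does for one layer with unbounded disorder.
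- For $\gamma=0$ and $t_\perp\sim t$, regions $A$ and $C$ lie inside the undecided window. Equations (24)–(29) are proved with $t_\perp/W_1$ held fixed.
- On the metallic side we prove that absolutely continuous spectrum is present, but not that it is pure.
- Theorem 2 holds at every $K$, but we have not optimized its constant $2K^2$.
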